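\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Non-trapping and spectral shift function]{Non-trapping Conditions and Strong Asymptotics of the Spectral Shift Function for Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q20 (35P25, 47A55, 81Q10)}
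\keywords{Spectral shift function, matrix Schr\"odinger operators, non-trapping condition}

\begin{document}

\begin{abstract}
We consider semiclassical Schr\"odinger operators on $\R^n$ with matrix-valued potentials and arbitrary eigenvalue crossings. We prove that the derivative of the spectral shift function has a complete pointwise expansion near every non-threshold energy which carries no bounded generalized trajectory. At a non-critical energy it is enough that waves leave compact sets in bounded time, up to $\cO(h^\infty)$. Conversely, the expansion forces them to leave in time $\cO(h^{1-n})$. Escape in bounded time is therefore necessary and sufficient at non-critical energies when $n=1$, and we show that it is not necessary when $n\ge2$. We also show that even the leading term may fail when each eigenvalue is non-trapping and the cut-off resolvent is $\cO(h^{-1})$.
\end{abstract}

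\maketitle

\section{Introduction}

This paper deals with the spectral shift function (SSF) of the operators
\begin{equation}\label{ops}
P=-h^2\Delta\otimes I_N+V(x),\qquad P_0=-h^2\Delta\otimes I_N+V_\infty
\end{equation}
on $L^2(\R^n;\C^N)$, where $V$ is a smooth hermitian matrix converging at infinity to the constant matrix $V_\infty$. The SSF $s_h$ is determined up to a constant by
\begin{equation}\label{LK}
\langle s_h',f\rangle=-\tr\big(f(P)-f(P_0)\big),\qquad f\in C_0^\infty(\R).
\end{equation}
We refer to \cite{Ya} for the theory of Lifshits and Krein and for its link with scattering. Our question is: near which energies does $s_h'(\tau)$ have a complete \emph{pointwise} expansion in powers of $h$?

For $N=1$, Robert and Tamura \cite{RT1,RT3} obtained such an expansion at non-trapping energies; a stationary proof is given in \cite{DZ}. For systems, the eigenvalues of the symbol $p=\xi^2+V(x)$ may cross, and there is no Hamilton flow. Assal, Dimassi and Fujii\'e \cite[Theorem 2.8]{ADF} proved the expansion near $\tau_0$ under two assumptions: $\tau_0$ is larger than all the eigenvalues of $V_\infty$, and there is a scalar function $G$ such that
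\begin{equation}\label{ADFhyp}
\{p,G\}\ge C\,I_N>0\quad\text{on }\{\det(p-\tau_0)=0\}.
\end{equation}
As far as we know, this is still the best result allowing crossings. Assal \cite{As} later derived resonance free regions from \eqref{ADFhyp}. The relation between $\cO(h^{-1})$ resolvent bounds and the non-trapping property of each eigenvalue has been studied for particular crossings in \cite{Je,DFJ}. For $2\times2$ systems on the line, Higuchi \cite{Hi} estimated the resonance free region in terms of closed curves made of pieces of different trajectories. Propagation of singularities for hermitian systems is due to Ivrii \cite{Iv}; see \cite{Ka} for a recent dissipative version.

We first remove the restriction on the energy and replace \eqref{ADFhyp} by a weaker, dynamical condition. The expansion holds near every $\tau_0\notin\sigma(V_\infty)$ at which no generalized trajectory is bounded, and also in the presence of suitable matrix-valued escape functions (Theorem \ref{thmA}). The thresholds $\sigma(V_\infty)$ cannot be included. Note that \eqref{ADFhyp} may fail even when the eigenvalues are simple and non-trapping.

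We then look for the exact condition. At a non-critical energy, which is the case of almost every energy, the expansion follows from the mere escape of waves in bounded time (Theorem \ref{thmB}). In the other direction, the expansion implies escape in time $\cO(h^{1-n})$ (Theorem \ref{thmC}). For $n=1$ this gives an equivalence (Corollary \ref{cor}). Two counterexamples complete the picture. The equivalence is false in every dimension $n\ge2$ (Theorem \ref{thmE}), and the most natural extension of the Robert--Tamura theorem, in which each eigenvalue is assumed to be non-trapping, is false already for the leading term (Theorem \ref{thmD}).

Section \ref{S2} contains the statements and a sketch of the method. In Section \ref{S3} we establish a trace formula which needs no dynamical assumption, and in Section \ref{S4} we deduce the theorems. Appendix \ref{App} is devoted to generalized trajectories.

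\medskip
\textbf{Notations.} We write $\rho=(x,\xi)$, $B(r)=\{|\rho|\le r\}$, $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$ and $\zeta=h\log(1/h)$. The semiclassical Weyl quantization of $a$ is $a^w$, the trace norm is $\|\cdot\|_{\tr}$, and $\mathcal H_N$ is the space of hermitian $N\times N$ matrices. The class $S^0$ consists of the symbols which are bounded with all their derivatives. All estimates are meant for $h$ small enough.

\section{Statement of the results}\label{S2}

We always assume that $V\in C^\infty(\R^n;\mathcal H_N)$ and that, for some $\mu>n$,
\begin{equation}\label{decay}
\|\partial^\alpha(V(x)-V_\infty)\|=\cO_\alpha(\jap x^{-\mu-|\alpha|}),\qquad\alpha\in\mathbb N^n.
\end{equation}
Let $p=\xi^2+V(x)$, $p_0=\xi^2+V_\infty$ and $\Sigma_\tau=\{\det(p-\tau)=0\}$. By \cite[Theorem 2.5]{ADF}, there are distributions $\gamma_{2j}$ such that
\begin{equation}\label{weak}
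\langle s_h',f\rangle\sim(2\pi h)^{-n}\sum_{j\ge0}\langle\gamma_{2j},f\rangle h^{2j},\qquad f\in C_0^\infty(\R).
\end{equation}
If $e_k(x)$ and $e_{k,\infty}$ are the eigenvalues of $V(x)$ and $V_\infty$, then with the sign convention \eqref{LK},
\begin{equation}\label{gamma0}
\gamma_0=\frac{|\mathbb S^{n-1}|}{n}\,\frac d{d\tau}\sum_{k=1}^N\int\Big((\tau-e_{k,\infty})_+^{n/2}-(\tau-e_k(x))_+^{n/2}\Big)dx .
\end{equation}

\begin{definition}
\emph{Strong asymptotics} hold at $\tau_0$ if there is an open interval $I\ni\tau_0$ on which the $\gamma_{2j}$ are smooth and
\begin{equation}\label{SA}
s_h'(\tau)\sim(2\pi h)^{-n}\sum_{j\ge0}\gamma_{2j}(\tau)h^{2j}\quad\text{uniformly for }\tau\in I.
\end{equation}
\end{definition}

\subsection{Sufficient conditions}
For $\rho=(x,\xi)\in\Sigma_{\tau_0}$, consider the compact convex set of velocities
\[
\cV(\rho)=\operatorname{conv}\big\{\big(2\xi,-(\nabla V(x)w,w)\big);\ w\in\ker(p(\rho)-\tau_0),\ |w|=1\big\}\subset\R^{2n}.
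\]
The next definition is modelled on the generalized bicharacteristics of \cite{Iv}.

\begin{definition}
A \emph{generalized trajectory} is a locally Lipschitz curve $\rho:\R\to\Sigma_{\tau_0}$ with $\dot\rho(t)\in\cV(\rho(t))$ for almost every $t$. The energy $\tau_0$ is \emph{non-trapping} if no generalized trajectory is bounded. It is \emph{non-critical} if none is constant, that is, if $0\notin\cV(\rho)$ for all $\rho\in\Sigma_{\tau_0}$.
\end{definition}

Where the multiplicity is constant, these curves are the Hamiltonian trajectories of the eigenvalues. In particular, for $N=1$ we recover the usual notions. By separation of convex sets and \cite[Lemma A.1]{ADF}, $\tau_0$ is non-critical exactly when $\tau_0-p$ is microhyperbolic at each point of $\Sigma_{\tau_0}$. Almost every energy is non-critical (Lemma \ref{Sard}).

\begin{definition}\label{defEF}
We say that $p$ \emph{has escape functions} at $\tau_0$ if for every $r>0$ there is $G\in C_0^\infty(\R^{2n};\mathcal H_N)$ such that
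\begin{itemize}
\item[(a)] $\partial^\alpha G(\rho)$ commutes with $\partial^\beta G(\rho)$ and with $\partial^\beta p(\rho)$, for all $\alpha,\beta\in\mathbb N^{2n}$ and all $\rho$;
\item[(b)] $(\{p,G\}(\rho)w,w)>0$ for all $\rho\in B(r)$ and all nonzero $w\in\ker(p(\rho)-\tau_0)$.
\end{itemize}
\end{definition}

Condition (a) is automatic for scalar $G$, and is preserved by scalar cut-offs. Unlike \eqref{ADFhyp}, condition (b) only concerns the kernel of $p-\tau_0$. We show in Proposition \ref{dual} that $\tau_0$ is non-trapping if and only if $p$ has \emph{scalar} escape functions at $\tau_0$.

\begin{theorem}[Strong asymptotics]\label{thmA}
Let $\tau_0\notin\sigma(V_\infty)$. Assume that $\tau_0$ is non-trapping or, more generally, that $p$ has escape functions at $\tau_0$. Then strong asymptotics hold at $\tau_0$, and \eqref{SA} can be differentiated any number of times in $\tau$.
\end{theorem}

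The following condition is a semiclassical form of the non-trapping hypothesis of Vainberg \cite{Va}. We shall see that it holds under the assumptions of Theorem \ref{thmA}.

\begin{definition}
The energy $\tau_0$ is \emph{quantum non-trapping} if for every $\chi\in C_0^\infty(\R^n)$ there are $T>0$ and $f\in C_0^\infty(\R)$, with $f=1$ near $\tau_0$, such that
\begin{equation}\label{QNT}
\|\chi f(P)e^{-iTP/h}\chi\|=\cO(h^\infty).
\end{equation}
\end{definition}

\begin{theorem}\label{thmB}
Let $\tau_0\notin\sigma(V_\infty)$ be non-critical and quantum non-trapping. Then the conclusions of Theorem \ref{thmA} hold.
\end{theorem}

No resolvent estimate is assumed here, and closed generalized trajectories are allowed.

\subsection{A necessary condition}

\begin{theorem}\label{thmC}
Assume that strong asymptotics hold at $\tau_0\notin\sigma(V_\infty)$. For every $\chi\in C_0^\infty(\R^n)$ there are $T>0$ and an open interval $I\ni\tau_0$ such that, for all $f\in C_0^\infty(I)$,
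\[
\|\chi f(P)e^{-itP/h}\chi\|=\cO(h^\infty)\quad\text{uniformly for }t\ge Th^{1-n}.
\]
\end{theorem}

Theorems \ref{thmB} and \ref{thmC} give the following characterization.

\begin{corollary}\label{cor}
Let $n=1$ and let $\tau_0\notin\sigma(V_\infty)$ be non-critical. Strong asymptotics hold at $\tau_0$ if and only if $\tau_0$ is quantum non-trapping.
\end{corollary}

\subsection{Examples and counterexamples}
Fix a radial function $v\in C_0^\infty(\R^n)$ with $v(0)=1$, $v=0$ for $|x|\ge1$ and $x\cdot\nabla v<0$ for $0<|x|<1$.

Theorem \ref{thmA} goes beyond \cite{ADF} even above all thresholds. Take $n=1$, $V=\diag(v,-1-v)$ and $0<\tau_0<1$. The eigenvalues are simple and non-trapping. However, at a turning point $(x_0,0)\in\Sigma_{\tau_0}$ we have $\{p,G\}=-(\partial_\xi G)V'(x_0)$ with $V'(x_0)$ indefinite, so \eqref{ADFhyp} fails for every $G$. These properties persist when a small coupling in $C_0^\infty$ is added.

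The thresholds must be excluded from Theorem \ref{thmA}. For $N=1$ and $V=\jap x^{-\mu}$, the set $\Sigma_0$ is empty. The integral in \eqref{gamma0} vanishes for $\tau<0$ and is at least $c\tau^{n/2}$ for small $\tau>0$, so $\gamma_0$ is not smooth at $0$.

For the counterexamples, write $x=(x_1,x')$ and $v_\pm(x)=v(x_1\mp2,x')$. Let $E_-$ and $E_+$ be the orthogonal projections of $\C^2$ onto $(1,0)$ and $(\sin\alpha,\cos\alpha)$, and put
\begin{equation}\label{Valpha}
V_\alpha=v_-E_-+v_+E_+ .
\end{equation}
Each barrier reflects one polarization and is transparent to the orthogonal one. The eigenvalues of $V_\alpha$ are $v_-$ and $v_+$, and $V_\alpha$ is smoothly diagonalizable, since the basis can be rotated in $\{|x_1|<1\}$, where $V_\alpha=0$. Both $\xi^2+v_-$ and $\xi^2+v_+$ are non-trapping at every energy in $]0,1[$, and these energies are non-critical for $V_\alpha$.

\begin{theorem}\label{thmD}
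Let $n=1$ and $V=V_\alpha$ with a constant $\alpha\in\,]0,\pi/2[$. Let $J\subset\,]0,1[$ be a compact interval of positive length. Then $\|\chi(P-\tau-i0)^{-1}\chi\|=\cO(h^{-1})$ uniformly on $J$ for every $\chi\in C_0^\infty(\R)$, but
\[
\liminf_{h\to0}\int_J|2\pi h\,s_h'(\tau)-\gamma_0(\tau)|\,d\tau>0 .
\]
\end{theorem}

\begin{theorem}\label{thmE}
Let $n\ge2$. There is a function $\alpha=\alpha(x')\in C_0^\infty(\R^{n-1})$ such that, for $V=V_\alpha$, strong asymptotics hold at $\tau_0=1/2$ although this energy is not quantum non-trapping.
\end{theorem}

We do not know whether non-criticality can be dropped from Theorem \ref{thmB}, and for $n\ge2$ we do not have a condition which is both necessary and sufficient.

\subsection{Outline of the proofs}
We replace $P$ by a bounded function $H$ of $P$, and add an absorbing term $-i\Gamma$ far away in phase space. The eigenvalues of $H-i\Gamma$ play the role of resonances. They are the zeros of a determinant $d(z)$ of size at most $e^{Ch^{-n}}$. Proposition \ref{trace} shows that the Cauchy transform of $s_h'$ equals $d'/d$ modulo a function whose derivatives are all $\cO(h^{-n})$. No complex distortion is used, and closed channels cause no difficulty.

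With an escape function, all the derivatives of $d'/d$ are $\cO(h^{-n})$, and interpolation turns \eqref{weak} into \eqref{SA}. Under \eqref{QNT}, $d$ has no zeros in $\Im z\ge-M\zeta$ for any $M$, so that only small times contribute to $s_h'$. Conversely, \eqref{SA} determines $\log d$ just above the real axis, and subharmonicity carries this information down to $\Im z=-Mh^n\log(1/h)$.

Several tools are borrowed. The deformation in Lemma \ref{abstract} is that of Jensen, Mourre and Perry \cite{JMP}; see \cite{Ro} for Mourre theory with dissipation. Its use inside a trace follows the idea of \cite[Ch.~12]{DS} and \cite{ADF}, and the logarithmic weights come from \cite{Ma,SZ}. Comparisons of resolvents based on the fact that outgoing waves do not return appear in \cite{DV} and, for the scalar SSF, in \cite{BMR}. Determinants are used as in \cite{Sj,BP}, and Lemma \ref{disc} is a variant of the maximum principle of \cite{TZ}.

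\section{A trace formula with absorption}\label{S3}

We put
\[
\Omega=\{z\in\C;\ |\Re z-\tau_0|<\delta,\ |\Im z|<\delta\},\qquad\Omega_+=\Omega\cap\{\Im z>0\}.
\]
The number $\delta\in\,]0,1/2[$ is independent of $h$ and will be decreased finitely many times. A family of holomorphic functions on $\Omega_+$ is called \emph{regular} if its derivatives of each order $k\ge0$ are $\cO_k(h^{-n})$ uniformly on $\Omega_+$.

\subsection{Positive commutators}
Let $A$ be self-adjoint. A bounded operator $B$ is \emph{smooth} if $s\mapsto e^{-isA/h}Be^{isA/h}$ is $C^\infty$ in norm. The derivative at $s=0$ is denoted by $\cD B=\frac ih[B,A]$. An operator $Q=L-i\Gamma$, with $L=L^*$ and $0\le\Gamma\le1$, is \emph{admissible} for $A$ if it is smooth, if $\|\cD^kQ\|=\cO_k(1)$ for all $k\ge0$, and if
\begin{equation}\label{Mourre}
\cD L\ge4c-C_0\big((L-\tau_0)^2+\Gamma\big)
\end{equation}
with $0<c\le1$ and $C_0$ independent of $h$. This inequality is automatic when $\Gamma=1$.

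\begin{lemma}\label{abstract}
Let $Q$ be admissible for $A$, and let $\delta$ be small enough.
\begin{itemize}
\item[(i)] For $k\ge1$, $\|\jap A^{-k-1}(Q-z)^{-k}\jap A^{-k-1}\|=\cO(h^{-k})$ on $\Omega_+$.
\item[(ii)] For fixed $b_1<b_2$, $\|\one_{A\le b_1}(Q-z)^{-1}\one_{A\ge b_2}\|=\cO(h^\infty)$ on $\Omega_+$.
\item[(iii)] If $Q'$ is also admissible for $A$ and $\|\cD^k(Q-Q')\|_{\tr}=\cO_k(h^{-n})$ for all $k\ge0$, then $\tr\big((Q-z)^{-1}-(Q'-z)^{-1}\big)$ is regular.
\item[(iv)] Suppose that $\|A\|=\cO(1)$. For each $M\ge1$, $h\le h(M)$ and $z\in\Omega$, we have
\begin{align}
\|h^{MA}(Q-z)^{-1}h^{-MA}\|&\le h^{-1}&&\text{if }\Im z\ge-cM\zeta,\label{weight}\\
\|(Q-z)^{-1}\|&\le h^{-CM}&&\text{if }\Im z\ge-M\zeta,\label{strip}
\end{align}
where $C$ is independent of $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider any family $Q_\varepsilon=Q-i\varepsilon\cD Q+\cO(\varepsilon^2)$. We claim that, for $0<\varepsilon\le\varepsilon_0$,
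\begin{equation}\label{basic}
\|(Q_\varepsilon-z)^{-1}\|\le C/\varepsilon,\qquad z\in\Omega,\quad\Im z\ge-c\varepsilon .
\end{equation}
Let $g=(Q_\varepsilon-z)u$. Since $\cD L$ and $\cD\Gamma$ are self-adjoint,
\[
-\Im(g,u)\ge(\Gamma u,u)+\varepsilon(\cD L\,u,u)+(\Im z-\cO(\varepsilon^2))\|u\|^2 .
\]
For small $\varepsilon$ we also have $\|(L-\tau_0)u\|\le\|g\|+\|\Gamma u\|+2\delta\|u\|$, and $\|\Gamma u\|^2\le(\Gamma u,u)$. Hence \eqref{Mourre} gives
\[
\|g\|\|u\|+3C_0\varepsilon\|g\|^2\ge(1-4C_0\varepsilon)(\Gamma u,u)+\varepsilon\big(3c-12C_0\delta^2-\cO(\varepsilon)\big)\|u\|^2 .
\]
If $12C_0\delta^2\le c$ and $\varepsilon$ is small, the right hand side is at least $c\varepsilon\|u\|^2$. The adjoint is treated in the same way, and \eqref{basic} follows. Note that $\delta$ depends only on $c$ and $C_0$.

For (i)--(iii), fix $m\ge1$ and take
\[
Q_\varepsilon=\sum_{j=0}^m\frac{(-i\varepsilon)^j}{j!}\cD^jQ,\qquad R_\varepsilon=(Q_\varepsilon-z)^{-1},\qquad z\in\Omega_+ .
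\]
The derivation $\nabla=\partial_\varepsilon+i\cD$ satisfies $\nabla Q_\varepsilon=i(-i\varepsilon)^m\cD^{m+1}Q/m!$. Therefore $\nabla R_\varepsilon^k=\cO(\varepsilon^{m-k-1})$.

Let $u_1,u_2$ be unit vectors whose spectral supports for $A$ are bounded and contained in $]-\infty,b_1]$ and $[b_2,\infty[$ respectively. The derivative of $(R_\varepsilon^ke^{-\varepsilon A/h}u_2,e^{\varepsilon A/h}u_1)$ in $\varepsilon$ is obtained by replacing $R_\varepsilon^k$ with $\nabla R_\varepsilon^k$. Thus, for arbitrary $b_1,b_2$ and $0<\varepsilon\le\varepsilon_0$,
\[
\|\one_{A\le b_1}(Q-z)^{-k}\one_{A\ge b_2}\|\le C\varepsilon^{-k}e^{\varepsilon(b_1-b_2)/h}+C\int_0^\varepsilon s^{m-k-1}e^{s(b_1-b_2)/h}ds .
\]
Taking $\varepsilon=\varepsilon_0$ and $m$ large gives (ii). Taking $b_1=-b_2=b\ge1$, $\varepsilon=h/b$ and $m=k+1$ gives the bound $C(b/h)^k$, and (i) follows by dyadic decomposition in $A$.

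If $B$ and $\cD B$ are of trace class, then $\tr\cD B=0$: integrate the derivative of $e^{-isA/h}Be^{isA/h}$ and take the trace. We apply this to
\[
B_\varepsilon=R_\varepsilon^k-(R'_\varepsilon)^k=\sum_{j=1}^kR_\varepsilon^j(Q'_\varepsilon-Q_\varepsilon)(R'_\varepsilon)^{k+1-j}.
\]
We get $\partial_\varepsilon\tr B_\varepsilon=\tr\nabla B_\varepsilon=\cO(h^{-n}\varepsilon^{m-k-2})$, while $\tr B_{\varepsilon_0}=\cO(h^{-n})$. With $m=k+2$ this gives $\tr B_0=\cO(h^{-n})$, which is (iii).

For (iv), take $\varepsilon=M\zeta$ and $Q_\varepsilon=e^{-\varepsilon A/h}Qe^{\varepsilon A/h}=h^{MA}Qh^{-MA}$. The remainder in Taylor's formula of order $m$ is $\cO(\varepsilon^{m+1}h^{-2M\|A\|})$, which is $\cO(\varepsilon^2)$ for large $m$. So \eqref{basic} applies and gives \eqref{weight}. Replacing $M$ by $M/c$ gives \eqref{strip}.
\end{proof}

\subsection{The reference operator and the absorption}\label{setup}
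From now on $\tau_0\notin\sigma(V_\infty)$. Fix $\kappa\in\,]0,1]$ with $\operatorname{dist}(\tau_0,\sigma(V_\infty))\ge2\kappa$, and $\Xi\ge1$ such that $p,p_0\ge\tau_0+1$ for $|\xi|\ge\Xi$. Let $F$ be smooth, non-decreasing and constant near $\pm\infty$. We require that $F(\lambda)=\lambda$ on an interval containing $[\tau_0-1,\tau_0+1]$ and all the eigenvalues of $p$ and $p_0$ for $|\xi|\le\Xi+1$. Put
\[
H=F(P),\qquad H_0=F(P_0),\qquad Y=H-H_0 .
\]
Then $f(H)=f(P)$ and $f(H_0)=f(P_0)$ whenever $f$ is supported in $]\tau_0-1,\tau_0+1[$.

By the functional calculus \cite[Ch.~8]{DS}, $H$ and $H_0$ have symbols in $S^0$ with expansions in powers of $h$. Their principal symbols are $\ell=F(p)$ and $\ell_0=F(p_0)$. The symbol $y$ of $Y$ satisfies
\begin{equation}\label{symbY}
\partial_x^\alpha\partial_\xi^\beta y=\cO(\jap x^{-\mu-|\alpha|}\jap\xi^{-\infty}).
\end{equation}
This follows from the Helffer--Sj\"ostrand formula and the resolvent identity, because $x$-derivatives of the symbol correspond to commutators with $\partial_x$, which fall on $V$. In particular $\|Y\|_{\tr}=\cO(h^{-n})$. Krein's theorem \cite[Ch.~8]{Ya} provides a real function $\varsigma_h$, with $\|\varsigma_h\|_{L^1}\le\|Y\|_{\tr}$, such that
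\begin{equation}\label{Krein}
K(z):=\tr\big((H-z)^{-1}-(H_0-z)^{-1}\big)=-\int\frac{\varsigma_h(\lambda)}{(\lambda-z)^2}\,d\lambda .
\end{equation}
In the sense of distributions on $]\tau_0-1,\tau_0+1[$,
\begin{equation}\label{bv}
s_h'=\varsigma_h'=-\pi^{-1}\Im K(\cdot+i0).
\end{equation}

Let $\phi\in C_0^\infty(]-2,2[;[0,1])$ be equal to $1$ on $[-1,1]$, and let $\Lambda=-h^2\Delta+x^2$. For large constants $r$ and $r'>2r$, define
\begin{gather*}
W=\phi(\Lambda/r^2)\,Y\,\phi(\Lambda/r^2),\qquad\tilde H=H-W,\\
\Pi=\one_{\Lambda\le2r^2},\qquad\Gamma=1-\phi(\Lambda/r'^2).
\end{gather*}
Then $W=\Pi W\Pi$, and $\Pi$ and $1-\Gamma$ have rank $\cO(h^{-n})$. The symbols of $W$ and $1-\Gamma$ are bounded in $\mathcal S(\R^{2n})$. We write
\[
R(z)=(H-z)^{-1},\qquad R_\Gamma(z)=(H-i\Gamma-z)^{-1},
\]
and we define $\tilde R(z)$ and $\tilde R_\Gamma(z)$ in the same way with $\tilde H$.

We now choose $r$ and $r'$. Let $a=\chi_0(\xi)\,x\cdot\xi$, where $\chi_0\in C_0^\infty(\R^n;\R)$ equals $1$ for $|\xi|\le\Xi+1$. Put $\cU=\{\kappa\le\xi^2\le\Xi^2\}$ and $c_1=\kappa/(4\Xi)$. The principal symbol $\tilde\ell$ of $\tilde H$ is a convex combination of $\ell$ and $\ell_0$, so it is at least $\tau_0+1$ for $|\xi|\ge\Xi$. For $|\xi|\le\Xi+1$ we have
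\[
\tilde\ell=p_0+\big(1-\phi(|\rho|^2/r^2)^2\big)(V-V_\infty).
\]
In this region, the last term and its brackets with $a$ and $\jap x$ are $\cO(r^{-\mu})$. Since $\{p_0,a\}=2\xi^2$ on $\cU$, every sufficiently large $r$ satisfies
\begin{equation}\label{ref}
\begin{gathered}
(\tilde\ell-\tau_0)^2\ge\kappa^2/4\quad\text{outside }\cU,\\
\{\tilde\ell,a\}\ge\kappa\quad\text{and}\quad\{\tilde\ell,a-c_1\jap x\}\ge\kappa\quad\text{on }\cU .
\end{gathered}
\end{equation}
The same holds for $\ell_0$. We fix such an $r$, and then $r'>2r$ such that
\begin{equation}\label{rprime}
c_1(r'-\Xi)\ge2b+1,\qquad\text{where }b=1+\max_{B(2r)}\big(|a|+c_1\jap x\big).
\end{equation}
Finally, let $G_1\in C_0^\infty(\R^{2n};\R)$ be equal to $a-c_1\jap x$ near $B(2r')$.

After a Fourier transform, $a^w$ generates the flow of a compactly supported vector field. So it is essentially self-adjoint on $\mathcal S$, and its unitary group preserves $\mathcal S$. The class \eqref{symbY} is stable under $\frac ih[\,\cdot\,,a^w]$. Moreover, the principal symbol of $\Gamma$ equals $1$ outside $B(2r')$. Hence \eqref{ref} and G\aa rding's inequality show that
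\begin{equation}\label{adm}
\begin{gathered}
\tilde H\text{ and }H_0\text{ are admissible for }a^w,\\
\tilde H-i\Gamma\text{ and }H-i\text{ are admissible for }G_1^w .
\end{gathered}
\end{equation}
Both pairs satisfy the assumption of Lemma \ref{abstract} (iii). We take $\delta\le\kappa/4$ so small that the lemma applies to them.

The next lemma expresses that a wave which has reached the absorbing region does not come back.

\begin{lemma}\label{noreturn}
For every $M\ge1$ we have $\|\Pi\tilde R(z')\Gamma\tilde R_\Gamma(z)\Pi\|=\cO(h^\infty)$, uniformly for $z'\in\Omega_+$ and for $z\in\Omega$ with $\Im z\ge-M\zeta$.
\end{lemma}

\begin{proof}
We say that a polynomially bounded family $u$ is localized in a compact set if $(1-q^w)u=\cO(h^\infty)$ in $\mathcal S$ for every $q\in C_0^\infty$ equal to $1$ near this set. We also recall a standard consequence of the Helffer--Sj\"ostrand formula and the elliptic parametrix. If $g$ is $a$ or $G_1$, if $q\in C_0^\infty(\R^{2n})$, and if $J\subset\R$ is closed and disjoint from $g(\supp q)$, then
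\begin{equation}\label{micro}
\|\jap{g^w}^2\one_J(g^w)q^w\|=\cO(h^\infty).
\end{equation}

Let $u_0=\Pi u_0$ be a unit vector, and let $u=\tilde R_\Gamma(z)u_0$. Then $u_0$ is localized in $B(2r)$, and $u$ is polynomially bounded by \eqref{strip}. We have
\[
u=\tilde R(z+i)\big(u_0-i(1-\Gamma)u\big),
\]
and $\tilde R(z+i)$ has its symbol in $S^0$. So $u$ is localized in $B(2r')$. By \eqref{ref}, $\tilde H-i\Gamma-z$ is elliptic outside $\cU$. Thus $u$ is localized in $B(2r)\cup(\cU\cap B(2r'))$.

On $B(2r)$ we have $G_1\ge-b+1$. Let $q\in C_0^\infty$ be supported in $\{G_1<-b\}$. By \eqref{micro}, and by \eqref{weight} with a constant $M'\ge M/c$,
\[
q^wu=q^w\one_{G_1^w\le-b}\,\tilde R_\Gamma(z)\,\one_{G_1^w\ge-b+1/2}\,u_0+\cO(h^\infty)=\cO(h^{M'/2-1}).
\]
Since $M'$ is arbitrary, $u$ is localized where $G_1\ge-b$. Consequently $\Gamma u$ is localized in
\[
\cU\cap\{r'\le|\rho|\le2r'\}\cap\{a\ge c_1\jap x-b\}.
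\]
On this set $a\ge b+1$ by \eqref{rprime}, whereas $a\le b-1$ on $B(2r)$. By \eqref{micro} and Lemma \ref{abstract} (i),
\[
\Pi\tilde R(z')\Gamma u=\Pi\,\one_{a^w\le b}\,\tilde R(z')\,\one_{a^w\ge b+1/2}\,\Gamma u+\cO(h^\infty).
\]
This is $\cO(h^\infty)$ by Lemma \ref{abstract} (ii). All the estimates are uniform in $u_0$, $z$ and $z'$.
\end{proof}

\subsection{The trace formula}
For $\Im z>-1$ we have $H-i\Gamma-z=(1+B(z))(H-i-z)$, with $B(z)=i(1-\Gamma)R(z+i)$. Put
\[
d(z)=\det(1+B(z)).
\]
This function is holomorphic, its zeros are the eigenvalues of $H-i\Gamma$, and
\begin{equation}\label{logder}
d'(z)/d(z)=\tr\big(R(z+i)-R_\Gamma(z)\big)=i\tr\big(R_\Gamma(z)(1-\Gamma)R(z+i)\big).
\end{equation}
Both $|\det(1+B)|$ and $\|\det(1+B)(1+B)^{-1}\|$ are at most $e^{\|B\|_{\tr}}$, see \cite[Ch.~IV--V]{GK}. Also, $(1+B)^{-1}=1-i(1-\Gamma)R_\Gamma$. Hence $dR_\Gamma$ is holomorphic in $\Omega$, and
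\begin{align}
|d(z)|+\|d(z)R_\Gamma(z)\|&\le e^{Ch^{-n}},&&z\in\Omega,\label{upper}\\
\|R_\Gamma(z)\|\le1/\Im z,\qquad|d(z)|^{-1}&\le(1+1/\Im z)^{Ch^{-n}},&&z\in\Omega_+.\label{lower}
\end{align}

\begin{proposition}\label{trace}
In $\Omega_+$ we have
\begin{equation}\label{TF}
K=-d'/d+\psi_h+\omega_h,
\end{equation}
where $\psi_h$ is regular. For every fixed $C$, the functions $\omega_h$ and $\Pi(R-R_\Gamma)\Pi$, and each of their derivatives, are $\cO(h^\infty)$ uniformly on $\{z\in\Omega_+;\ \|R_\Gamma(z)\|\le h^{-C}\}$.
\end{proposition}

\begin{proof}
By \eqref{logder}, the identity holds with
\begin{align*}
\psi_h&=\tr\big(\tilde R(z)-(H_0-z)^{-1}\big)+\tr\big(R(z+i)-\tilde R_\Gamma(z)\big),\\
\omega_h&=\tr\big(R(z)-\tilde R(z)\big)-\tr\big(R_\Gamma(z)-\tilde R_\Gamma(z)\big).
\end{align*}
The function $\psi_h$ is regular by \eqref{adm} and Lemma \ref{abstract} (iii).

Let $X=\Pi R\Pi$, and define $\tilde X$, $X_\Gamma$, $\tilde X_\Gamma$ similarly. By Lemma \ref{noreturn},
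\[
\tilde X_\Gamma-\tilde X=i\Pi\tilde R\Gamma\tilde R_\Gamma\Pi=\cO(h^\infty)\quad\text{on }\Omega_+ .
\]
The derivatives of $\tilde X$ and $\tilde X_\Gamma$ are polynomially bounded by Lemma \ref{abstract} (i). By interpolation on horizontal segments, those of $\tilde X_\Gamma-\tilde X$ are $\cO(h^\infty)$.

The resolvent identities $X=(1-XW)\tilde X$ and $X_\Gamma=\tilde X_\Gamma(1-WX_\Gamma)$ give
\[
X-X_\Gamma=(1-XW)Z,\qquad Z:=(\tilde X-\tilde X_\Gamma)(1-WX_\Gamma).
\]
Where $\|R_\Gamma\|\le h^{-C}$, the derivatives of $X_\Gamma$ are polynomially bounded, so $Z$ is $\cO(h^\infty)$ with its derivatives. Since $X=(X_\Gamma+Z)(1+WZ)^{-1}$, the same is true of $X-X_\Gamma$. Finally,
\[
\tr(R-\tilde R)=-\tr\big((W-WXW)\partial_z\tilde X\big),
\]
and likewise with the index $\Gamma$. As $\Pi$ has rank $\cO(h^{-n})$, the claim on $\omega_h$ follows.
\end{proof}

\subsection{From the resolvent to the propagator}
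For $f\in C_0^\infty(\R)$, $t,\eta>0$ and $\Im w\le0$, put
\begin{equation}\label{Phi}
\Phi(w)=\frac1{2\pi i}\int\frac{f(\lambda)e^{-it(\lambda+i\eta)/h}}{w-\lambda-i\eta}\,d\lambda
=\frac{e^{-itw/h}}{2\pi}\int_{-\infty}^{t/h}e^{is\Re w}e^{s\beta}\hat f(s)\,ds,
\end{equation}
where $\beta=\eta+|\Im w|$ and $\hat f(s)=\int e^{-is\lambda}f(\lambda)d\lambda$. The second expression comes from $(w-z)^{-1}=i\int_0^\infty e^{-is(w-z)}ds$. Suppose that $t\ge t_0>0$ and $t\beta=\cO(\zeta)$. For $s\le h^{-1/2}$ we have $|e^{s\beta}-1|\le C|s|\beta$. The region $s\ge h^{-1/2}$ contributes $\cO(h^\infty)$, because $e^{t\beta/h}$ is polynomially bounded. Therefore
\begin{equation}\label{Phi2}
\Phi(w)=e^{-itw/h}\big(f(\Re w)+\cO(\beta)+\cO(h^\infty)\big).
\end{equation}

\begin{lemma}\label{time}
Let $\chi\in C_0^\infty(\R^n)$, and assume that $\supp\chi\times\{|\xi|\le\Xi\}\subset B(r)$. Suppose that there are $\nu\ge1$ and $C$ such that, for every $M\ge1$ and $h\le h(M)$,
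\[
\|R_\Gamma(z)\|\le h^{-CM}\quad\text{for }z\in\Omega,\ \Im z\ge-Mh^\nu\log(1/h).
\]
Then, for $f\in C_0^\infty(\Omega\cap\R)$, we have $\chi f(P)e^{-itP/h}\chi=\cO(h^\infty)$ uniformly for $t\ge(C+1)h^{1-\nu}$.
\end{lemma}

\begin{proof}
By Proposition \ref{trace}, $\Pi(R-R_\Gamma)\Pi=\cO(h^\infty)$ on $\Omega_+$. We use \eqref{Phi} and \eqref{Phi2} with $H$ in place of $w$, and let $\eta\to0$. This gives, uniformly for $t\ge1$,
\[
\Pi f(P)e^{-itP/h}\Pi=\frac1{2\pi i}\int f(\lambda)e^{-it\lambda/h}\,\Pi R_\Gamma(\lambda)\Pi\,d\lambda+\cO(h^\infty).
\]
Take an almost analytic extension $\tilde f$ supported in $\Omega$, and move the contour to $\Im z=-Mh^\nu\log(1/h)$ by Stokes' formula. The term containing $\bar\partial\tilde f$ is $\cO(h^\infty)$. On the new contour $|e^{-itz/h}|\le h^{(C+1)M}$, so the integral is $\cO(h^M)$, with $M$ arbitrary. It remains to note that $(1-\Pi)f_1(P)\chi$ and $\chi f_1(P)(1-\Pi)$ are $\cO(h^\infty)$, where $f_1\in C_0^\infty(\Omega\cap\R)$ satisfies $f_1f=f$.
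\end{proof}

\section{Proofs of the results on the SSF}\label{S4}

We need two elementary lemmas.

\begin{lemma}\label{interp}
Suppose that $K^{(k)}=\cO_k(h^{-C})$ on $\Omega_+$ for all $k\ge0$, with $C$ independent of $k$. Then strong asymptotics hold at $\tau_0$, and \eqref{SA} can be differentiated.
\end{lemma}

\begin{proof}
By \eqref{bv}, $s_h'$ is smooth on $I=\Omega\cap\R$ and satisfies the same bounds. Let $J\ge0$, and assume that the $\gamma_{2j}$ with $j<J$ are smooth on $I$. For $f\in C_0^\infty(I)$, put
\[
u_h=h^{-2J}f\Big((2\pi h)^ns_h'-\sum_{j<J}\gamma_{2j}h^{2j}\Big).
\]
Then $u_h=\cO(h^{-C'})$ in every Sobolev space, with $C'$ independent of the order. By \eqref{weak} and the Banach--Steinhaus theorem, $u_h-f\gamma_{2J}=\cO(h^2)$ in some Sobolev space of negative order. Interpolation gives $u_h-u_{h/2}=\cO(h)$ in every Sobolev space. Summing over $h,h/2,h/4,\dots$, we see that $f\gamma_{2J}$ is smooth and that $u_h-f\gamma_{2J}=\cO(h)$ in $C^\infty$. The lemma follows by induction on $J$.
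\end{proof}

\begin{lemma}\label{disc}
Let $\varphi$ be subharmonic near $\{|z-z_0|\le\varrho\}$, and let $m_1\ge0$. Suppose that $\varphi\le m_0+m_1$ on this disc and that $\varphi\le m_0+m_1|z-z_0|^2/\varrho^2$ on its horizontal diameter. Then $\varphi\le m_0+3m_1|z-z_0|/\varrho$ on the disc.
\end{lemma}

\begin{proof}
Write $z-z_0=x+iy$. On each half disc, apply the maximum principle with the harmonic function $m_0+m_1(x^2-y^2+2\varrho|y|)/\varrho^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}
By Proposition \ref{dual}, we may assume that $p$ has escape functions at $\tau_0$. Let $G$ be given by Definition \ref{defEF} for the ball $B(2r')$. We claim that $H-i\Gamma$ and $H-i$ are admissible for $A=G^w$.

Let $\mathcal B$ be the set of symbols $q\sim\sum h^jq_j$ in $S^0$ such that, at every point, all derivatives of all the $q_j$ commute with all derivatives of $G$, the order zero included. The symbol of $\Gamma$ is scalar, so it lies in $\mathcal B$. The same is true of the symbol of $H$, since its terms and their derivatives at $\rho$ belong to the unital algebra generated by the matrices $\partial^\alpha p(\rho)$. If $q\in\mathcal B$, the composition formula and (a) show that $\frac ih[q^w,G^w]$ has its symbol in $\mathcal B$, with leading term $\{q_0,G\}$. Hence
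\[
\|\cD^kH\|+\|\cD^k\Gamma\|=\cO_k(1),\qquad\|\cD^k(1-\Gamma)\|_{\tr}=\cO_k(h^{-n}).
\]
We have $\ker(\ell-\tau_0)=\ker(p-\tau_0)$, and $\ell=p$ near $\Sigma_{\tau_0}$. By (b) and compactness, $\{\ell,G\}+C_0(\ell-\tau_0)^2$ is positive definite on $B(2r')$ for large $C_0$. Outside this ball the principal symbol of $\Gamma$ is $1$. G\aa rding's inequality gives \eqref{Mourre}, and the claim is proved.

By \eqref{logder} and Lemma \ref{abstract} (iii), $d'/d$ is regular. By Lemma \ref{abstract} (i), $\|R_\Gamma\|=\cO(h^{-1})$ on $\Omega_+$. Proposition \ref{trace} shows that $K$ is regular, and Lemma \ref{interp} gives the theorem.

Since $r$ can be taken arbitrarily large, \eqref{strip} and Lemma \ref{time} with $\nu=1$ also show that $\tau_0$ is quantum non-trapping.\qed

\subsection{Proof of Theorem \ref{thmB}}

\emph{Step 1: absence of eigenvalues.} Choose $\chi=1$ near $\{|x|\le2r'\}$, and let $T$ and $f_0$ be the time and the function given by \eqref{QNT}. Take $f\in C_0^\infty(\Omega\cap\R)$ with $ff_0=f$ and $f=1$ on an open interval $I\ni\tau_0$. We claim that, for each $M\ge1$ and small $h$, $d$ has no zero with $\Re z\in I$ and $\Im z\ge-M\zeta$.

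Otherwise, along a sequence $h\to0$, there are such points $z$, with $\Im z\le0$, and unit vectors $u$ with $(H-i\Gamma-z)u=0$. Then
\[
u=-\tilde R_\Gamma(z)\Pi W\Pi u=-iR(z+i)(1-\Gamma)u .
\]
The first expression and \eqref{strip} give $\|\Pi u\|\ge h^{C_M}$. The second gives $(1-\chi)u=\cO(h^\infty)$. Since also $\Pi f(P)(1-\chi)=\cO(h^\infty)$, we get
\begin{equation}\label{small}
\Pi f(H)e^{-iTH/h}u=\Pi f(P)\,\chi f_0(P)e^{-iTP/h}\chi u+\cO(h^\infty)=\cO(h^\infty).
\end{equation}
Let $\eta=h^k$ with $k\ge1$ fixed, and let $z'=\lambda+i\eta$ with $\lambda\in\supp f$. The equation for $u$ gives
\[
R(z')u=(z-z')^{-1}\big(u-iR(z')\Gamma u\big).
\]
Moreover, by Lemma \ref{noreturn},
\[
\Pi R(z')\Gamma u=-\big(1-\Pi R(z')W\big)\,\Pi\tilde R(z')\Gamma\tilde R_\Gamma(z)\Pi\,Wu=\cO(h^\infty).
\]
Let $\Phi$ be defined by \eqref{Phi} with $t=T$. Integrating in $\lambda$, we find
\[
\Pi\Phi(H)u=\Phi(z)\Pi u+\cO(h^\infty).
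\]
By \eqref{Phi2} and \eqref{small}, the left hand side is $\cO(h^k)$. By \eqref{Phi2} again, $|\Phi(z)|\ge h^{MT}/2$. This is a contradiction when $k>MT+C_M$.

\emph{Step 2: bounds near the real axis.} Let $\tau$ range over a compact subinterval of $I$. On the disc with centre $z_1=\tau+ih$ and radius $4M\zeta$, the function $\log(d/d(z_1))$ is holomorphic. By \eqref{upper} and \eqref{lower}, its real part is at most $Ch^{-n}\log(1/h)$. The Borel--Carath\'eodory and Cauchy inequalities, together with \eqref{upper}, give on the disc of radius $2M\zeta$
\begin{equation}\label{BC}
|d'/d|\le Ch^{-n-1},\qquad\log\|R_\Gamma\|\le Ch^{-n}\log(1/h).
\end{equation}
Apply Lemma \ref{disc} to $\varphi=\log\|R_\Gamma\|$, with $z_0=\tau+ih^{n+1}$, $\varrho=\zeta$, $m_0=(n+1)\log(1/h)$ and $m_1=Ch^{-n}\log(1/h)$. We obtain $\|R_\Gamma(z)\|\le Ch^{-n-1}$ for $|z-z_0|\le h^{n+1}$. In view of \eqref{lower}, this bound holds on all of $\Omega_+$ after decreasing $\delta$. By Proposition \ref{trace} and \eqref{bv},
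\begin{equation}\label{BW}
s_h'=\pi^{-1}\Im(d'/d)+\sigma_h\quad\text{on }\Omega\cap\R,\qquad\sigma_h^{(k)}=\cO_k(h^{-n}).
\end{equation}

\emph{Step 3: conclusion.} Now let $f$ be any test function supported close to $\tau_0$, and put
\[
U(t)=\int e^{-it\tau/h}f(\tau)s_h'(\tau)\,d\tau .
\]
By \eqref{BC} and reflection, the function $\Im(d'/d)$ on the real axis has a holomorphic extension to $|\Im z|\le M\zeta$ which is $\cO(h^{-n-1})$. For this term of \eqref{BW}, we move the contour to $\Im z=-M\zeta\operatorname{sgn}t$, using an almost analytic extension of $f$. For $\sigma_h$ we integrate by parts. For all $M,k\ge1$ we get
\[
|U(t)|\le C_{M,k}\,h^{-n-1}\big(h^{M|t|}+(h/|t|)^k\big).
\]
So $U(t)=\cO((h/|t|)^\infty)$ outside any fixed neighbourhood of $0$. Hence, for any fixed $\theta\in C_0^\infty(\R)$ equal to $1$ near $0$,
\begin{equation}\label{short}
f(\tau)s_h'(\tau)=\frac1{2\pi h}\int e^{it\tau/h}\theta(t)U(t)\,dt+\cO(h^\infty),
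\end{equation}
and the remainder can be differentiated.

We now use \cite[Theorem 2.6]{ADF}. It assumes \eqref{decay}, that $\tau_0\notin\sigma(V_\infty)$, and that $\tau_0-p$ is microhyperbolic on $\Sigma_{\tau_0}$. It states that, for such a $\theta$ with small enough support and for $f$ supported close enough to $\tau_0$, the first term on the right of \eqref{short} has an expansion $(2\pi h)^{-n}f(\tau)\sum_jc_j(\tau)h^{2j}$, uniformly in $\tau$, with smooth $c_j$. By \eqref{weak}, $c_j=\gamma_{2j}$ near $\tau_0$, and \eqref{SA} follows. The derivatives of $fs_h'$ are polynomially bounded by \eqref{short}, so the expansion can be differentiated, by interpolation.\qed

\subsection{Proof of Theorem \ref{thmC}}
Given $\chi$, choose $r$ as in Lemma \ref{time}. It suffices to check the assumption of that lemma with $\nu=n$.

By Borel summation, \eqref{SA} gives $s_h'=\sigma_h+\cO(h^\infty)$ uniformly near $\tau_0$, where $\sigma_h^{(k)}=\cO_k(h^{-n})$. Let $f_0$ be a cut-off supported there and equal to $1$ near $\tau_0$. By \eqref{Krein},
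\[
K(z)=-\int\frac{f_0(\lambda)\sigma_h(\lambda)}{\lambda-z}\,d\lambda+\int\varsigma_h(\lambda)\,\partial_\lambda\Big(\frac{1-f_0(\lambda)}{\lambda-z}\Big)d\lambda+\cO\Big(\frac{h^\infty}{\Im z}\Big).
\]
Both integrals are regular if $\delta$ is small. By Proposition \ref{trace} and \eqref{lower}, there is a regular function $g_h$ such that
\begin{equation}\label{gh}
d'/d=g_h+\cO(h^\infty)\quad\text{on }\Omega\cap\{\Im z\ge h^n\}.
\end{equation}

Let $z_0=\tau+ih^n$ with $|\tau-\tau_0|\le\delta/4$. The estimates below are uniform in $\tau$. By \eqref{upper} and \eqref{lower}, $\log|d(\tau+i\delta/2)|=\cO(h^{-n})$. Integrating \eqref{gh}, we get $\log|d(z_0)|=\cO(h^{-n})$. For $m\ge1$ put
\[
d_m(z)=\frac{d(z)}{d(z_0)}\exp\Big(-\sum_{k=1}^m\frac{g_h^{(k-1)}(z_0)}{k!}(z-z_0)^k\Big).
\]
By \eqref{gh} and Taylor's formula, for $z\in\Omega$ with $\Im z=h^n$,
\begin{equation}\label{line}
\log d_m(z)=\cO_m\big(h^{-n}|z-z_0|^{m+1}\big)+\cO(h^\infty).
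\end{equation}
On this line $\|R_\Gamma\|\le h^{-n}$. On the disc $|z-z_0|\le\delta/2$, both $|d_1|$ and $\|d_1R_\Gamma\|$ are at most $e^{Ch^{-n}}$, by \eqref{upper}. Lemma \ref{disc} therefore gives, on this disc,
\begin{equation}\label{type}
|d_1(z)|+h^n\|d_1(z)R_\Gamma(z)\|\le C\exp\big(C_1h^{-n}|z-z_0|\big).
\end{equation}

It remains to bound $d_1$ from below. Fix $M\ge1$ and put $\varrho=4Mh^n\log(1/h)$. Since $h^{-n}\varrho^2\to0$, we have $d_m/d_1=1+o(1)$ on $|z-z_0|\le\varrho$ for each $m$. So $d_m-1=\cO(h^{-4C_1M})$ on this disc by \eqref{type}, and $d_m-1=\cO(h^{m-1})$ on its horizontal diameter by \eqref{line}. Apply the two-constants theorem in each half disc. For an absolute constant $\vartheta\in\,]0,1[$, we obtain
\[
d_m(z)-1=\cO\big(h^{\vartheta(m-1)-4C_1M}\big),\qquad|z-z_0|\le\varrho/2 .
\]
Choosing $m$ large in terms of $M$, we conclude that $d_1=1+o(1)$ for $|z-z_0|\le\varrho/2$. There, \eqref{type} gives $\|R_\Gamma(z)\|\le Ch^{-n-2C_1M}$, and $C_1$ does not depend on $M$.

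These discs cover the set where $|\Re z-\tau_0|\le\delta/4$ and $-Mh^n\log(1/h)\le\Im z\le h^n$. For $\Im z\ge h^n$ we use \eqref{lower}. Thus Lemma \ref{time} applies with $\delta/4$ in place of $\delta$.\qed

\subsection{Proof of Theorem \ref{thmD}}
Let $k=\sqrt\tau$ and $P_\pm=-h^2\partial_x^2+v_\pm E_\pm$. Each $P_\pm$ is the direct sum of a free operator and a scalar non-trapping one, so its cut-off resolvent is $\cO(h^{-1})$ on $J$ by \cite{RT2}. For $c\in\C^2$, let $\psi_\pm(c)$ be the scattering solution of $(P_\pm-\tau)\psi=0$ with incident wave $ce^{\pm ikx/h}$. It is $\cO(|c|)$ in $L^2_{\rm loc}$: cut off the incident wave before the barrier, and apply the resolvent to the $\cO(h)$ error. On $]-1,1[$,
\[
\psi_\pm(c)=ce^{\pm ikx/h}+\varrho\,E_\pm c\,e^{\mp ikx/h}.
\]
Here $\varrho=\varrho(\tau;h)$ is the scalar reflection coefficient. It is the same for both barriers by symmetry, and $|\varrho|\le1$.

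Let $g\in L^2$ be supported in a fixed compact subset of $\{x\le0\}$; the other half line is treated symmetrically. For $x>0$, the function $u_-=(P_--\tau-i0)^{-1}g$ equals $c_0e^{ikx/h}$, with $|c_0|\le Ch^{-1}\|g\|$. Since $\|E_-E_+\|=\sin\alpha<1$, we can put
\[
c=(1-\varrho^2E_-E_+)^{-1}c_0=\cO(|c_0|).
\]
The function $u_-+\psi_-(\varrho E_+c)$ on $\{x<1\}$ and the function $\psi_+(c)$ on $\{x>0\}$ agree on $]0,1[$. Together they form the outgoing solution of $(P-\tau)u=g$. This proves the resolvent estimate.

By Krein's formula \cite[Ch.~8]{Ya}, $s_h=\pi^{-1}\arg D_\alpha$, where
\[
D_\alpha(\tau)=\det\big(1+V_\alpha^{1/2}(P_0-\tau-i0)^{-1}V_\alpha^{1/2}\big).
\]
Write this operator in blocks corresponding to the two barriers. The diagonal blocks reduce to scalar operators $1+T_\pm$ which do not depend on $\alpha$. The free resolvent has the kernel $\frac i{2kh}e^{ik|x-y|/h}$. So the off-diagonal blocks have rank one, with kernels $\frac{i\sin\alpha}{2kh}\varphi_\pm(x)\varphi_\mp(y)$, where $\varphi_\pm=v_\pm^{1/2}e^{\pm ikx/h}$. The Lippmann--Schwinger equation gives $\varrho=-\frac i{2kh}\int\varphi_\pm(1+T_\pm)^{-1}\varphi_\pm\,dx$. Taking a Schur complement, we find $D_\alpha=D_0(1-\varrho^2\sin^2\alpha)$. If $s_h^0$ is the SSF for $\alpha=0$, then
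\[
s_h'=(s_h^0)'+\pi^{-1}\partial_\tau\arg\big(1-\varrho^2\sin^2\alpha\big).
\]
For $\alpha=0$ the system is a direct sum of two scalar non-trapping operators. Hence $2\pi h(s_h^0)'\to\gamma_0$ uniformly on $J$, and $\gamma_0$ is independent of $\alpha$ by \eqref{gamma0}.

The WKB connection formula at a simple turning point \cite[Ch.~11 and 13]{Ol} gives, uniformly on $J$,
\[
\varrho^2=-e^{iS(\tau)/h}+o(1),\qquad S(\tau)=2\int_{-2}^2(\tau-v_--v_+)_+^{1/2}dx .
\]
Since $S'>0$ and $0<\sin^2\alpha<1$, the function $\arg(1-\varrho^2\sin^2\alpha)$ makes at least $1/(Ch)$ oscillations of a fixed amplitude on $J$. Its total variation is thus at least $1/(C'h)$, which proves the theorem.\qed

\subsection{Proof of Theorem \ref{thmE}}
We take an angle $\alpha$ which is flat on the closed orbit between the two barriers, but is a nonzero constant on sets arbitrarily close to it.

\emph{Step 1: escape functions.} Suppose first that $\alpha$ vanishes near $x'=0$, and let $0<\tau<1$. Take $\psi\in C_0^\infty(\R^{n-1};\R)$ equal to $1$ near $0$ and supported in the interior of $\{\alpha=0\}$. Put
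\[
G=\lambda\,x'\cdot\xi'+G',\qquad G'=x_1\xi_1+2\psi(x')\,\xi_1\diag(1,-1).
\]
Condition (a) holds because $V_\alpha$ is diagonal for $x'$ near $\supp\psi$.

Let $w\in\ker(p(\rho)-\tau)$ be a unit vector. Either $V_\alpha w=0$, and then $(\nabla V_\alpha w,w)=0$ because $V_\alpha\ge0$; or $V_\alpha w=v_\pm w$ with $0<v_\pm<1$, and then $(\nabla V_\alpha w,w)=\nabla v_\pm$. Hence $(\{p,x'\cdot\xi'\}w,w)\ge0$. Equality requires $\xi'=0$ and, in the second case, $x'=0$. At the points of equality, $(\{p,G'\}w,w)$ equals $2\tau$ in the first case and $2\xi_1^2-(x_1\mp2)\partial_1v_\pm$ in the second. Both are positive. By compactness, (b) holds on any given ball when $\lambda$ is large. After a scalar cut-off, we see that $p$ has escape functions at $\tau$.

\emph{Step 2: construction of $\alpha$.} All the potentials $V_\alpha$ satisfy $0\le V_\alpha\le1$ and are supported in $\{|x|\le3\}$. So the same $F$, $r$, $r'$ and $\Gamma$ can be used for all of them in Section \ref{setup}, with $\tau_0=1/2$.

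Choose $\varphi_k\in C_0^\infty(\{0<|x'|<1\};[0,1])$ with disjoint supports and with $\varphi_k=1$ on $\{a_k\le|x'|\le b_k\}$, where $b_k\to0$ and $b_k/a_k\to\infty$. We define numbers $h_k$ and $\varepsilon_k$ by induction, starting from $h_0=1$. The index $k$ on $H$, $R_\Gamma$ and $d$ refers to the angle $\alpha_k=\sum_{j\le k}\varepsilon_j\varphi_j$.

Given $\varepsilon_1,\dots,\varepsilon_{k-1}$, there is $h_k\le h_{k-1}/2$ such that
\begin{equation}\label{stagek}
\|R_{\Gamma,k}(z)\|\le h^{-2},\qquad|\partial_z^j(d_k'/d_k)(z)|\le h^{-n-1}\quad(0\le j\le k)
\end{equation}
for $h\le h_k$, $|\Re z-\frac12|\le\frac14$, $0<\Im z\le\frac14$, and \emph{all} $\varepsilon_k\in[0,1]$. Indeed, near a real point $\tau$, Step 1 and Section \ref{proofA} give the bounds $\cO(h^{-1})$ and $\cO(h^{-n})$. The same $G$ yields admissibility, with uniform constants, for nearby values of $\varepsilon_k$. By compactness in $(\varepsilon_k,\tau)$, the bounds are uniform for $0<\Im z\le\delta_k$, with some $\delta_k>0$. For $\Im z\ge\delta_k$ they follow from \eqref{logder} and \eqref{lower}.

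We then fix $\varepsilon_k>0$ such that $\varepsilon_k\|\varphi_k\|_{C^k}\le h_k^k$. The function $\alpha=\sum_k\varepsilon_k\varphi_k$ is smooth.

For $h_{k+1}<h\le h_k$ we have $\|V_\alpha-V_{\alpha_k}\|_\infty\le Ch^k$. Hence $\|H-H_k\|\le Ch^k$, with $C$ independent of $k$. By \eqref{stagek}, \eqref{logder} and the resolvent identity, for large $k$,
\[
\|R_\Gamma\|\le2h^{-2},\qquad|\partial_z^j(d'/d-d_k'/d_k)|\le C_jh^{k-n-2j-4}.
\]
Since $k\to\infty$ as $h\to0$, every derivative of $d'/d$ is $\cO(h^{-n-1})$ on $\Omega_+$. By Proposition \ref{trace} and Lemma \ref{interp}, strong asymptotics hold at $1/2$.

\emph{Step 3: failure of \eqref{QNT}.} Take $\chi=1$ on $\{|x|\le4\}$. Let $T>0$ and $f$, with $f=1$ near $\tau_0$, be arbitrary. Let $\rho_k$ be a point with $x_1=0$, $|x'|=2a_k$ and $\xi=(\sqrt{\tau_0},0)$. Consider the trajectories from $\rho_k$ which, each time they enter $\supp v_\pm$, follow either the flow of $\xi^2+v_\pm$ or the free flow. Along them, $|x'|^2$ is convex and $|\ddot x'|\le C|x'|$. Thus
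\[
2a_k\le|x'(t)|\le C_Ta_k,\qquad0\le t\le T .
\]
Fix $k$ so large that these trajectories stay close to the corresponding ones on the axis, and inside $\{a_k<|x'|<b_k\}$. There $\alpha=\varepsilon_k$ is constant. So on each of the half spaces $\{x_1<1\}$ and $\{x_1>-1\}$, near the trajectories, $P$ is diagonal in a constant basis.

Let $u$ be a normalized coherent state centred at $\rho_k$, with polarization in the range of $E_+$. For a scalar Schr\"odinger operator and bounded times, a Gaussian wave packet evolves, modulo $\cO(h^{1/2})$, into a Gaussian packet of the same norm centred on the classical trajectory \cite[Ch.~4]{CR}. We apply this at each visit to a barrier. It shows that $e^{-iTP/h}u$ is, modulo $\cO(h^{1/2})$, a finite sum of packets, one for each of the above trajectories.

The packet which is reflected at every visit is centred in $\{|x|\le3\}$. Its norm is at least $(\sin\varepsilon_k)^m$, where $m$ is the number of visits. The other packets move freely to infinity once they have split off. The last of them has a polarization orthogonal to that of the reflected packet, and the earlier ones have different centres in phase space. It follows that
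\[
\liminf_{h\to0}\|\chi f(P)e^{-iTP/h}\chi u\|\ge(\sin\varepsilon_k)^m>0 .
\]
So $1/2$ is not quantum non-trapping.\qed

\appendix
\section{Generalized trajectories}\label{App}

The following proposition is a converse Lyapunov theorem. The duality argument is due to Sullivan \cite{Su}; see \cite{BS} for a general theory of semicontinuous cone fields.

\begin{proposition}\label{dual}
The energy $\tau_0$ is non-trapping if and only if $p$ has scalar escape functions at $\tau_0$.
\end{proposition}

\begin{proof}
The set $\mathcal G_r=\{(\rho,X);\ \rho\in\Sigma_{\tau_0}\cap B(r),\ X\in\cV(\rho)\}$ is compact. For scalar $G$, condition (b) says that $dG(\rho)X>0$ on $\mathcal G_r$. In that case $G$ increases at a uniform rate along generalized trajectories in $B(r)$, so none of them stays in $B(r)$.

Conversely, suppose that there is no such $G$ for some $r$. Then the functions $dG(\rho)X$, $G\in C_0^\infty$, form a subspace of $C(\mathcal G_r;\R)$ which misses the open cone of positive functions. By the Hahn--Banach theorem, there is a probability measure $m$ on $\mathcal G_r$ with $\int dG(\rho)X\,dm=0$ for all $G$. Let $k_\varepsilon\ge0$ be a mollifier supported in $B(\varepsilon)$, and put
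\[
n_\varepsilon(y)=\int k_\varepsilon(y-\rho)\,dm,\qquad j_\varepsilon(y)=\int k_\varepsilon(y-\rho)X\,dm .
\]
The field $j_\varepsilon$ is smooth, compactly supported and divergence free. On $\{n_\varepsilon>0\}$, the field $j_\varepsilon/n_\varepsilon$ is bounded uniformly in $\varepsilon$. Its value at $y$ is an average of vectors $X\in\cV(\rho)$ with $|\rho-y|\le\varepsilon$.

This field has an integral curve $y_\varepsilon$ defined on all of $\R$. This is clear if it has a zero. Otherwise $\{n_\varepsilon>0\}=\{j_\varepsilon\ne0\}$, and Poincar\'e's theorem gives an orbit of $j_\varepsilon$ in this set which is recurrent in both time directions. It has infinite length in both directions, so it remains complete when run at bounded speed.

By Ascoli's theorem, a subsequence of the $y_\varepsilon$ converges locally uniformly to a Lipschitz curve $y:\R\to\Sigma_{\tau_0}\cap B(r)$. Let $y$ be differentiable at $t$, and let $\eta>0$. Since $\mathcal G_r$ is compact, $\cV(\rho)\subset\cV(y(t))+B(\eta)$ for $\rho\in\Sigma_{\tau_0}\cap B(r)$ close to $y(t)$. This closed convex set contains the difference quotients of $y_\varepsilon$ over short intervals around $t$ when $\varepsilon$ is small. It therefore contains those of $y$, and hence $\dot y(t)$. As $\eta$ is arbitrary, $y$ is a bounded generalized trajectory.
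\end{proof}

\begin{lemma}\label{Sard}
Almost every energy is non-critical.
\end{lemma}

\begin{proof}
Suppose that $0\in\cV(x,\xi)$ at the energy $\tau_0$. Then $\xi=0$, and there is a matrix $Z\ge0$ with $\tr Z=1$, $V(x)Z=\tau_0Z$ and $\tr(\nabla V(x)Z)=0$. Thus $(x,Z^{1/2})$ is a critical point, with value $\tau_0$, of the smooth function $(x,S)\mapsto\tr(S^*V(x)S)$ on $\R^n\times\{S\in\C^{N\times N};\ \tr S^*S=1\}$. The result follows from Sard's theorem.
\end{proof}

\end{document}
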